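\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FG}{\F G}
\newcommand{\FH}{\F H}
\newcommand{\nsgp}{\mathrel{\triangleleft}}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}

\title{Heights and Fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kielak and Fisher showed that vanishing of skew field homology makes a RFRS group virtually fiber.
We give a short proof, based on the observation that leading terms permute the cosets of a finite index subgroup.
\end{abstract}
\maketitle

\section{Introduction}
A space that fibers over the circle with compact fiber has no $L^2$-homology, by a theorem of L\"uck \cite{Luck}.
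For Agol's residually finite rationally solvable (RFRS) groups \cite{Agol}, $L^2$-homology is the only obstruction to virtual algebraic fibering.
Kielak \cite{Kielak} proved this in degree one.
His method was carried over to arbitrary fields by Jaikin-Zapirain \cite{Jaikin} and to all degrees by Fisher \cite{Fisher}.

Over a field $\F$, the role of $L^2$-homology is played by $H_*(G;D_{\FG})$, where $D_{\FG}$ is the Linnell skew field recalled in Section~\ref{s:linnell}.
Vanishing of this homology is unaffected by passage to finite index subgroups.
For a virtually RFRS group it is therefore understood to mean vanishing for a RFRS subgroup of finite index.

\begin{Theorem}[\cite{Kielak,Fisher}]\label{t:main}
Let $\F$ be a field, and let $G$ be a virtually RFRS group of type $FP_n(\F)$ with $H_i(G;D_{\FG})=0$ for all $i\le n$.
Then some finite index subgroup $H<G$ has a character $\psi:H\to\zz$ whose kernel is of type $FP_n(\F)$.
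If $n\ge1$, then $\psi$ can be chosen to be onto.
\end{Theorem}

The link between homology and kernels is the \emph{Novikov ring} $\FH^\psi$.
Its elements are the formal sums $\sum_{u\in H}c_uu$, with $c_u\in\F$, that have only finitely many nonzero terms below each level of $\psi$.
Like the earlier proofs, ours ends with the following standard criterion.
It goes back to Sikorav \cite{Sikorav}, Bieri--Renz \cite[Theorem 5.1]{BR} and Schweitzer \cite[Appendix]{Bieri}.
For coefficients other than $\zz$, see \cite[Theorem 5.3 and Section 6]{Fisher}.

\begin{Theorem}\label{t:sikorav}
Let $H$ be of type $FP_n(\F)$ and let $\psi:H\to\zz$ be a nonzero character.
If $H_i(H;\FH^{\psi})=H_i(H;\FH^{-\psi})=0$ for all $i\le n$, then $\ker\psi$ is of type $FP_n(\F)$.
\end{Theorem}

The substance of Theorem~\ref{t:main} is Kielak's discovery that any finitely many elements of $D_{\FG}$ become matrices over $\FH^{\pm\psi}$ for suitable $H$ and $\psi$.
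His proof keeps track of open sets of characters along a chain of subgroups.
The simplest earlier proof we know is that of Okun and Schreve \cite{OS}.
They intersect Malcev--Neumann rings over all orders to obtain conjugation invariant rings, iterate this construction, and show that the resulting tower exhausts $D_{\FG}$.
They then compare the towers of $G$ and $H$ through a sequence of crossed product isomorphisms, and finally pass from orders to characters.

Here we go to the Novikov rings directly, and the only series we use are Laurent series in one variable.
A character $\psi$ of $H$ need not extend to a character of $G$, but it always extends to an $H$-equivariant function on $G$, which we call a \emph{height}.
This is enough to give each nonzero element of $D_{\FG}$ a leading term.
Suppose that $f\ne0$ is already known to be a Novikov matrix.
We show that, for suitable heights, the leading term of each translate $xf$, $x\in G$, is a multiple of a single group element $\lambda(x)$.
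The main observation is that \emph{the RFRS condition makes $\lambda$ injective}.
Since $\lambda$ is also $H$-equivariant, it permutes the cosets of $H$.
So the matrix of $f$ is a monomial matrix plus higher terms, and a geometric series inverts it.
As $D_{\FG}$ is generated from $\FG$ by ring operations and inversion, nothing more is needed.

For example, take $G=\langle a,b\mid bab^{-1}=a^{-1}\rangle$, $H=\langle a,b^2\rangle$, $\psi(a)>0$ and $f=1+a$.
Then $f$ has leading term $1$, whereas $bf=b+a^{-1}b$ has leading term $a^{-1}b=ba$.
The two translates select different terms of $f$.
This is the failure of conjugation invariance that the rings of \cite{OS} are built to repair.
For us it is harmless, because $1$ and $ba$ still represent the two cosets of $H$.

Several ingredients are borrowed.
The plan of showing that a subring of $D_{\FG}$ is closed under inversion, by descending the chain until a finite support is separated, is that of \cite{Kielak} and \cite{OS}.
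From \cite{OS} we also take dictionary orders, and the use of Ore fractions to approximate them by characters.
Series on a group with a one-sided order were studied as a module by Dubrovin \cite{Dubrovin}, who inverted group ring elements by following their effect on leading terms; see also \cite{Grater}.
Fisher and S\'anchez-Peralta \cite{FSP} use such modules over the rings of \cite{OS}.
Lemma~\ref{l:lead} is an analogue of a familiar fact about initial forms of polynomials \cite[Chapter 1]{Sturmfels}.
We note that the tower of \cite{OS} also describes $D_{\FG}$ for many groups that are not RFRS, which our argument does not attempt.

\section{Linnell skew fields and fractions}\label{s:linnell}
Let $D$ be a skew field containing $\FG$.
For subgroups $N<H<G$, let $D_N$ be the smallest skew subfield of $D$ containing $\F N$, and let $D_NH$ be the left $D_N$-span of $H$.
Note that an element of $G$ which normalizes $N$ also normalizes $D_N$.
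One calls $D$ a \emph{Linnell skew field} for $\FG$ if $D=D_G$ and, for every $N<G$,
\begin{equation}\label{e:linnell}
D_NG=\bigoplus_{Ng\in N\backslash G}D_Ng.
\end{equation}
For RFRS groups it exists, by \cite[Corollary 1.3]{Jaikin} and \cite{Grater}, and it is unique by \cite{Hughes}.
This is the skew field $D_{\FG}$ of Theorem~\ref{t:main}.
From now on $D$ is a Linnell skew field.
We use only the definition and the following well-known consequences.

\begin{lemma}\label{l:frac}
Let $N\nsgp H\nsgp G$, with $G/H$ finite and $H/N$ free abelian of finite rank.
Let $T$ be a transversal for $H$ in $G$.
\begin{enumerate}
\item\label{i:ore} $D_NH$ is an Ore domain with skew field of fractions $D_H$.
\item\label{i:basis} $D=\bigoplus_{x\in T}D_Hx$.
\item\label{i:frac} Every element of $D$ has the form $q^{-1}p$ with $0\ne q\in D_NH$ and $p\in D_NG$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{i:ore} By \eqref{e:linnell}, $D_NH$ is an iterated twisted Laurent polynomial ring over $D_N$.
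So it is a Noetherian domain, and hence an Ore domain.
Its fractions form a skew subfield of $D_H$ containing $\FH$, which must be all of $D_H$.

\eqref{i:basis} The subring $D_HG$ has the finite left $D_H$-basis $T$.
Right multiplication by a nonzero element of this ring is linear and injective, hence onto.
Thus $D_HG$ is a skew field containing $\FG$, so it equals $D$.

\eqref{i:frac} Take a common left denominator for the coefficients in \eqref{i:basis}.
\end{proof}

Part \eqref{i:basis} says that $D=D_H\otimes_{\FH}\FG$.
Hence $H_*(G;D)\cong H_*(H;D_H)$, which gives the finite index invariance mentioned in the introduction.

\section{Heights and Novikov modules}\label{s:heights}
Let $H\nsgp G$ have finite index, and fix a transversal $T$ containing $1$.
A \emph{height for $H$} is a function $h$ from $G$ to an abelian group such that
\[
h(ux)=h(u)+h(x)\qquad\text{for all }u\in H,\ x\in G.
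\]
Its restriction to $H$ is a homomorphism.
Conversely, every homomorphism $\psi$ from $H$ to an abelian group extends to a height, by setting $h(ux)=\psi(u)$ for $u\in H$ and $x\in T$.

Let $h:G\to\zz$ be a height for $H$, and put $\psi=h|_H$ and $K=\ker\psi$.
Since $h$ is constant on each coset $Kg$, we can grade $D_KG$ by giving $D_Kg$ degree $h(g)$.
Let $\widehat{D_KG}$ be the group of formal series $\sum_{j\ge j_0}a_j$ with $a_j$ homogeneous of degree $j$, and define $\widehat{D_KH}$ likewise.
The latter is a skew field: it consists of twisted Laurent series over $D_K$, or is just $D_K$ if $\psi=0$.
It contains $D_H$ by Lemma~\ref{l:frac}\eqref{i:ore}, so Lemma~\ref{l:frac}\eqref{i:basis} gives
\[
\widehat{D_KG}=\bigoplus_{x\in T}\widehat{D_KH}\,x=\widehat{D_KH}\otimes_{D_H}D.
\]
Thus $\widehat{D_KG}$ contains $D$, and $D$ acts on it from the right by $\widehat{D_KH}$-linear maps.

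The \emph{initial form} $\ini_h(a)\in D_KG$ of a nonzero series $a$ is its nonzero component of lowest degree.
As $D$ has no zero divisors,
\begin{equation}\label{e:mult}
\ini_h(qa)=\ini_h(q)\ini_h(a)\qquad\text{for }0\ne q\in D_KH.
\end{equation}

The series all of whose components lie in $\FG$ form the \emph{Novikov module}
\[
\FG^h=\bigoplus_{x\in T}\FH^\psi x=\FH^\psi\otimes_{\FH}\FG.
\]
We set
\[
R_h=\{f\in D\mid \FG^h f\subset\FG^h\}.
\]
This is a subring of $D$ containing $\FG$.
It consists of the elements whose matrix in the basis $T$ has entries in $\FH^\psi$.

\begin{lemma}\label{l:invert}
Let $0\ne f\in R_h$.
Suppose that $\ini_h(xf)=c_x\lambda(x)$ for each $x\in T$, where $c_x\in\F^\times$ and the elements $\lambda(x)\in G$ lie in distinct cosets of $H$.
Then $f^{-1}\in R_h$.
\end{lemma}
\begin{proof}
Since $G/H$ is finite, the $\lambda(x)$ form a transversal, and hence an $\FH^\psi$-basis of $\FG^h$.
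Define an $\FH^\psi$-linear endomorphism $P$ of $\FG^h$ by
\[
P(\lambda(x))=\lambda(x)-c_x^{-1}xf.
\]
All terms on the right have degree greater than $h(\lambda(x))$, so $P$ raises the lowest degree of every series by at least one.
Therefore $1-P$ is invertible, with inverse $1+P+P^2+\cdots$.
The image of $1-P$ is the span of the $xf$, which is $\FG^hf$.
So $\FG^hf=\FG^h$, and hence $\FG^hf^{-1}=\FG^h$.
\end{proof}

\section{Orders and leading terms}\label{s:lead}
In this section $G$ is a finitely generated RFRS group.
That is, $G$ has a chain of finite index normal subgroups $G=G_0\ge G_1\ge\cdots$ with trivial intersection, such that
\[
K_i:=\ker\bigl(G_i\to H_1(G_i;\Q)\bigr)\subset G_{i+1}\qquad\text{for all }i.
\]
The $K_i$ also form a descending chain of normal subgroups of $G$ with trivial intersection.
Choose isomorphisms $G_i/K_i\cong\zz^{r_i}$, and extend each quotient map $G_i\to\zz^{r_i}$ to a height $\alpha_i:G\to\zz^{r_i}$ for $G_i$.

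For each $m$, the function
\[
(\alpha_0,\dots,\alpha_m):G\to\zz^r,\qquad r=r_0+\dots+r_m,
\]
is a height for $G_m$, and its fibers are the cosets of $K_m$.
Indeed, it is constant on these cosets because $K_m\subset K_i$ for $i\le m$.
Conversely, if $u\in G_i$ and $\alpha_i(ux)=\alpha_i(x)$, then $u\in K_i\subset G_{i+1}$, and we can apply this for $i=0,\dots,m$ in turn.

The dictionary order on $\zz^r$ therefore gives a total order on the set $G/K_m$.
The projections $G/K_m\to G/K_i$, for $i\le m$, are nondecreasing.
If $z_1,\dots,z_r$ are the coordinates of $(\alpha_0,\dots,\alpha_m)$ and $t$ is a positive integer, then
\[
h_{m,t}=t^{r-1}z_1+t^{r-2}z_2+\dots+z_r
\]
is an integer height for $G_m$.
On any given finite subset of $G/K_m$ it is strictly increasing for $t\gg0$.

For nonzero $p\in D_{K_m}G$, let $L_m(p)$ be the nonzero term of $p$ in the decomposition \eqref{e:linnell} that belongs to the least coset of $K_m$.
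For nonzero $a\in D$, use Lemma~\ref{l:frac}\eqref{i:frac} to write
\begin{equation}\label{e:frac}
a=q^{-1}p,\qquad q\in D_{K_m}G_m,\quad p\in D_{K_m}G,
\end{equation}
and define the \emph{leading term} of $a$ by $L_m(a)=L_m(q)^{-1}L_m(p)$.
If $L_m(q)\in D_{K_m}v$ and $L_m(p)\in D_{K_m}w$ with $v,w\in G$, then $L_m(a)\in D_{K_m}v^{-1}w$.
So $L_m(a)$, too, belongs to a single coset.

\begin{lemma}\label{l:lead}
Let $0\ne a\in D$.
\begin{enumerate}
\item\label{i:approx} $L_m(a)=\ini_{h_{m,t}}(a)$ for $t\gg0$. In particular, $L_m(a)$ does not depend on the fraction \eqref{e:frac}.
\item\label{i:equiv} $L_m(ua)=uL_m(a)$ for $u\in G_m$.
\item\label{i:refine} Let $i\le m$. Then $L_m(a)=L_m(L_i(a))$, and if $L_m(a)\in D_{K_m}g$ with $g\in G$, then $L_i(a)\in D_{K_i}g$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{i:approx} Let $h=h_{m,t}$.
Since $h$ vanishes on $K_m$, the elements of $D_{K_m}g$ are homogeneous of degree $h(g)$.
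Only finitely many cosets occur in $p$ and $q$, so $\ini_h(p)=L_m(p)$ and $\ini_h(q)=L_m(q)$ for $t\gg0$.
Now apply \eqref{e:mult} to $qa=p$.

\eqref{i:equiv} This follows from \eqref{i:approx} and \eqref{e:mult}.

\eqref{i:refine} The fraction \eqref{e:frac} can also be used to compute $L_i(a)$, because $K_m\subset K_i$ and $G_m\subset G_i$.
The element $L_i(p)$ is the sum of those $K_m$-terms of $p$ that lie over the least $K_i$-coset occurring.
As $G/K_m\to G/K_i$ is nondecreasing, $L_m(p)$ is one of these terms.
So, with $v$ and $w$ as above,
\[
L_i(p)\in D_{K_m}G\cap D_{K_i}w\qquad\text{and}\qquad L_m(L_i(p))=L_m(p).
\]
Likewise $L_i(q)\in D_{K_m}G_m\cap D_{K_i}v$ and $L_m(L_i(q))=L_m(q)$.
Thus $L_i(a)=L_i(q)^{-1}L_i(p)$ lies in $D_{K_i}v^{-1}w$, and it is a fraction of the form \eqref{e:frac} with leading term $L_m(a)$.
\end{proof}

We now show that the rings $R_h$ cover $D$.
In what follows, the bound implicit in ``$t\gg0$'' may depend on $m$.

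\begin{Theorem}\label{t:cover}
Let $f\in D$.
For every sufficiently large $m$, we have $f\in R_{h_{m,t}}\cap R_{-h_{m,t}}$ for $t\gg0$.
\end{Theorem}
\begin{proof}
We could equally have chosen the heights $-\alpha_i$, which give $-h_{m,t}$, so it is enough to treat the positive sign.
Let $R$ be the set of $f\in D$ such that, for every sufficiently large $m$, we have $f\in R_{h_{m,t}}$ for $t\gg0$.
This is a subring of $D$ containing $\FG$.
To see that $R=D$, we take $0\ne f\in R$ and show that $f^{-1}\in R$.

\emph{The leading terms of the translates of $f$ become monomials.}
Fix $k$ such that $f\in R_{h_{k,t}}$ for $t\gg0$.
For such $t$ and any $x\in G$, the series $xf$ lies in $\FG^{h_{k,t}}$.
So Lemma~\ref{l:lead}\eqref{i:approx} gives $L_k(xf)\in\FG$.
By Lemma~\ref{l:lead}\eqref{i:equiv}, the supports of the elements $L_k(xf)$ are left translates of finitely many finite sets.
Hence there is $m_0\ge k$ such that each of these supports injects into $G/K_{m_0}$.
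Then $L_{m_0}(xf)=L_{m_0}(L_k(xf))$ is a monomial $c_x\lambda(x)$, with $c_x\in\F^\times$ and $\lambda(x)\in G$.
By Lemma~\ref{l:lead}\eqref{i:refine},
\begin{equation}\label{e:lambda}
L_m(xf)=c_x\lambda(x)\qquad\text{for all }x\in G\text{ and }m\ge m_0.
\end{equation}

\emph{The map $\lambda:G\to G$ is injective.}
Let $x,u\in G$ with $u\ne1$, and choose $i$ with $u\in G_i\setminus G_{i+1}$.
The RFRS condition gives $u\notin K_i$.
By \eqref{e:lambda} and Lemma~\ref{l:lead}\eqref{i:refine}, we have $L_i(yf)\in D_{K_i}\lambda(y)$ for all $y\in G$.
Since $L_i(uxf)=uL_i(xf)$, it follows that
\[
K_i\lambda(ux)=K_iu\lambda(x)\ne K_i\lambda(x).
\]

\emph{The map $\lambda$ permutes the cosets of $G_m$ for each $m\ge m_0$.}
By \eqref{e:lambda} and Lemma~\ref{l:lead}\eqref{i:equiv}, $\lambda(ux)=u\lambda(x)$ for $u\in G_m$.
So if $\lambda(y)=u\lambda(x)$ with $u\in G_m$, then injectivity gives $y=ux$.

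Now let $m\ge m_0$ be sufficiently large, and let $T$ be a transversal for $G_m$.
For $t\gg0$ we have $f\in R_{h_{m,t}}$, and by Lemma~\ref{l:lead}\eqref{i:approx} we have $\ini_{h_{m,t}}(xf)=c_x\lambda(x)$ for the finitely many $x\in T$.
Lemma~\ref{l:invert} gives $f^{-1}\in R_{h_{m,t}}$.
Thus $f^{-1}\in R$.
\end{proof}

\section{Novikov homology and fibering}\label{s:fiber}
What remains is linear algebra, as in \cite{Kielak,Fisher,OS}.
Only the first part of the next theorem is needed for fibering.
The second part is \cite[Theorem 7.1]{OS}, which follows in the same way.

\begin{Theorem}\label{t:homology}
Let $G$ be a finitely generated RFRS group, and let $C_*=(C_i)_{i\ge0}$ be a chain complex of free left $\FG$-modules.
\begin{enumerate}
\item\label{i:vanish} Suppose that $C_i$ has finite rank and $H_i(D\otimes_{\FG}C_*)=0$ for all $i\le n$.
Then there are a finite index subgroup $H$ and a character $\psi:H\to\zz$ with $H_i(\FH^{\pm\psi}\otimes_{\FH}C_*)=0$ for all $i\le n$.
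\item\label{i:free} Suppose that $\bigoplus_iC_i$ has finite rank.
Then there are a finite index subgroup $H$ and a character $\psi:H\to\zz$ such that each $H_i(\FH^{\pm\psi}\otimes_{\FH}C_*)$ is a free $\FH^{\pm\psi}$-module of rank $[G:H]\dim_DH_i(D\otimes_{\FG}C_*)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Theorem~\ref{t:cover}, any finite subset of $D$ lies in the subring $S=R_h\cap R_{-h}$ for some $h=h_{m,t}$.
Put $H=G_m$ and $\psi=h|_H$.
Then $\FG^{\pm h}$ is an $(\FH^{\pm\psi},S)$-bimodule, and
\begin{equation}\label{e:tensor}
\FH^{\pm\psi}\otimes_{\FH}C_*\cong\FG^{\pm h}\otimes_{\FG}C_*\cong\FG^{\pm h}\otimes_S(S\otimes_{\FG}C_*).
\end{equation}

\eqref{i:vanish} As $D$ is a skew field, there are $D$-linear maps $s_i:D\otimes_{\FG}C_i\to D\otimes_{\FG}C_{i+1}$ with $\partial s_i+s_{i-1}\partial=1$ for $0\le i\le n$, where $s_{-1}=0$.
Their domains are finite dimensional, so in bases of the $C_i$ their matrices have only finitely many nonzero entries.
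Choose $S$ to contain these entries.
The same matrices then contract $S\otimes_{\FG}C_*$, and hence the complexes \eqref{e:tensor}, in degrees at most $n$.

\eqref{i:free} After a change of bases, $D\otimes_{\FG}C_*$ is the direct sum of its homology, with zero differential, and of complexes $D\xrightarrow{1}D$.
Choose $S$ to contain the entries of the change of basis matrices and of their inverses.
Then $S\otimes_{\FG}C_*$ splits in the same way.
Now use \eqref{e:tensor} and the fact that $\FG^{\pm h}$ is free of rank $[G:H]$ over $\FH^{\pm\psi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every group is of type $FP_0(\F)$, so let $n\ge1$.
Then $G$ is finitely generated, and after passing to a finite index subgroup we may assume that it is RFRS.
Apply Theorem~\ref{t:homology}\eqref{i:vanish} to a free resolution of $\F$ over $\FG$ that has finite rank in degrees at most $n$.
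This gives a finite index subgroup $H$, again of type $FP_n(\F)$, and a character $\psi:H\to\zz$ with $H_i(H;\FH^{\pm\psi})=0$ for $i\le n$.
The character is nonzero, since otherwise $H_0(H;\FH^\psi)=H_0(H;\FH)=\F$.
By Theorem~\ref{t:sikorav}, $\ker\psi$ is of type $FP_n(\F)$.
Dividing $\psi$ by a positive integer makes it onto.
\end{proof}

\end{document}
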